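# A Tusnády Inequality for Boundary Crossing by the Empirical Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suprema of chi-square processes with trend are used to approximate goodness-of-fit statistics. We determine the accuracy of such approximations for finite samples and small significance levels. After a signed likelihood ratio transform and a change of clock, the probability that the empirical distribution function leaves a band lies between the exit probabilities of a Brownian bridge whose boundaries are moved by $\pm C/\sqrt n$. The constant $C$ is absolute and the band need not be smooth. The inequality holds for all bands in the Cramér zone and all levels up to $1/4$. It removes the logarithm of the Komlós–Major–Tusnády approximation from these boundary problems and gives a relative error of optimal order. As an application, the tail formula of Liu and Ji for the limiting chi-square process holds for the finite-sample statistic at all thresholds $u\to\infty$ with $u=o(n)$.

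## 1 Introduction

Consider a uniform sample of size $n$ on $(0,1)$ with empirical distribution function $\widehat G_n$. A large family of goodness-of-fit tests rejects for large values of
$$L_n^g=\sup_{0<t<1}\bigl(nK(\widehat G_n(t),t)-g(t)\bigr),\qquad K(x,t)=x\ln\frac xt+(1-x)\ln\frac{1-x}{1-t}.$$
The choice $g=0$ is due to Berk and Jones [3]. Dümbgen and Wellner [7] introduced the trends $g_\beta=\kappa+\beta\ln(1+\kappa^2)$, where $\kappa(t)=\ln\ln\frac{e}{4t(1-t)}$ and $\beta>3/4$. The corresponding limit of $2L_n^g$ is $\sup(\chi^2-2g)$, where $\chi(t)=B(t)/\sqrt{t(1-t)}$ and $B$ is a standard Brownian bridge. Liu and Ji [12] proved that
$$\mathbb P\Bigl(\sup_{t\in E}\bigl(\chi^2(t)-2g(t)\bigr)>u\Bigr)\sim\frac{\sqrt u\,e^{-u/2}}{\sqrt{2\pi}}\int_E\frac{e^{-g(t)}}{t(1-t)}\,dt,\qquad u\to\infty. \tag{1.1}$$
This holds for every compact interval $E\subset(0,1)$ and continuous $g\ge0$, and also for $E=(0,1)$ and $g=g_\beta$.

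Formula (1.1) is meant to supply critical values. However, it lets $n\to\infty$ first and $u\to\infty$ afterwards. The question behind it is how well the Gaussian probability approximates the true one when both the sample size and the level are given. Every test of this type rejects when $\widehat G_n$ leaves a band, so we ask the question for arbitrary bands.

Three kinds of answers are known.

- *A single time point.* Tusnády's lemma compares binomial and normal tails; see Carter and Pollard [5]. In the form given by Alfers and Dinges [1] and Zubkov and Serov [16], the signed root of $2nK$ is standard normal up to a continuity correction of one observation.
- *Regular boundaries.* For random walks and Lipschitz boundaries, Nagaev [14] obtained an absolute error $O(n^{-1/2})$, with a constant depending on the Lipschitz norm; see also [4]. Ford [8] gave logarithm-free estimates for $\widehat G_n$ and straight lines. Loader [13] and Li and Siegmund [11] derived tail approximations for smooth boundaries.
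- *Arbitrary boundaries.* The coupling of Komlós, Major and Tusnády [10] compares probabilities of order $p$ after moving the boundary by a multiple of $n^{-1/2}(\ln n+\ln(1/p))$. This gives relative accuracy only when $\ln(1/p)=o(n^{1/3})$, and the term $\ln n$ cannot be removed from the coupling.

We show that the accuracy available at a single point extends, up to an absolute constant, to the whole path and to boundaries with no smoothness. The new ingredient in the statement is the clock. The signed root of $2nK(\widehat G_n(t),t)$ is compared with $\chi$ at the time $\frac23t+\frac13\widehat G_n(t)$.

The proof uses no coupling of the two processes. It integrates their Martin kernels against the first entrance law of the empirical process and the last exit law of the bridge. Last exit laws and Martin kernels are classical tools for a single process [2, 6], and our cells and double sums follow Pickands [15]. The main new step is an estimate for the mixed pair of laws (Propositions 4.8 and 4.9).

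The main theorem is stated in Section 2. Section 3 gives the finite-sample version of (1.1). Section 4 contains the proofs, apart from the kernel computations, which are in the Appendix.

## 2 Main Results

For $(t,x)$ in the unit square put
$$\tau=\frac{2t+x}{3},\qquad R=\operatorname{sign}(x-t)\sqrt{2nK(x,t)}.$$
On each segment $\tau=\text{const}$, $R$ is an increasing function of $x-t$.

A *set of constraints* is a nonempty compact set $S\subset(0,1)\times[0,1]$ that does not meet the diagonal. Let $S^+$ and $S^-$ be its parts above and below the diagonal, and let
$$P_n(S)=\mathbb P\bigl(\widehat G_n(t)\ge x\text{ for some }(t,x)\in S^+,\ \text{ or }\ \widehat G_n(t)\le x\text{ for some }(t,x)\in S^-\bigr).$$
Since $\widehat G_n$ is monotone, this is the probability that its graph meets $A=A^+\cup A^-$, where
$$A^+=\bigcup_{(t,x)\in S^+}[0,t]\times[x,1],\qquad A^-=\bigcup_{(t,x)\in S^-}[t,1]\times[0,x].$$
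The Gaussian boundaries attached to $S$ and $n$ are
$$b_\pm(\tau)=\inf\{|R|:(t,x)\in A^\pm,\ 2t+x=3\tau\},\qquad\inf\emptyset=\infty .$$
For $a\in\mathbb R$ let
$$P(S,a)=\mathbb P\Bigl(\pm\chi(\tau)\ge b_\pm(\tau)+\frac{a}{\sqrt{n\tau(1-\tau)}}\ \text{ for some }\tau\in(0,1)\text{ and some sign}\Bigr).$$
Thus the boundaries for $B$ are moved outwards by $a/\sqrt n$. Write $P(S)=P(S,0)$. Let $T$ be the first time at which $\chi$ leaves $(-b_-,b_+)$, with $T=1$ if it never does.

**Theorem 2.1.** *There are absolute constants $c_0,C>0$ with the following property. Let $n\ge1$, and let $S$ be a set of constraints such that $P(S)\le1/4$ and*
$$|x-t|\le c_0\,t(1-t)\quad\text{for all }(t,x)\in S. \tag{2.1}$$
*Then*
$$P(S,C)\le P_n(S)\le P(S,-C), \tag{2.2}$$
*and*
$$\Bigl|\frac{P_n(S)}{P(S)}-1\Bigr|\le C\,\mathbb E\Bigl(\frac{|\chi(T)|}{\sqrt{nT(1-T)}}\ \Big|\ T<1\Bigr). \tag{2.3}$$

Condition (2.1) describes the Cramér zone of the binomial distribution. It allows probabilities that are exponentially small in $n$. It can be dropped when the constraints stay away from the endpoints.

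**Corollary 2.2.** *There are absolute constants $c,C>0$ such that the following holds. If $0<\delta\le1/2$, $S\subset[\delta,1-\delta]\times[0,1]$ is a set of constraints, and $e^{-cn\delta}\le P(S)\le1/4$, then*
$$\Bigl|\frac{P_n(S)}{P(S)}-1\Bigr|\le C\sqrt{\frac{\ln(1/P(S))}{n\delta}}.$$

**Remark 2.3.** a) The quantity averaged in (2.3) is the order of the relative error for one binomial tail, evaluated at the exit point. So a whole band costs no more than a single typical constraint.

b) This order cannot be improved. For $S=\{(1/2,x)\}$ the probability $P(S)$ is continuous in $x$. At multiples of $1/n$, $P_n(S)$ jumps by a relative amount of order $\sqrt{\ln(1/P(S))/n}$.

c) We have not computed numerical values for the constants, and we make no claim for levels above $1/4$.

## 3 Further Results and Discussions

We return to $L_n^g$ on the whole open interval.

**Theorem 3.1.** *Let $g\ge0$ be continuous on $(0,1)$, nonincreasing near $0$ and nondecreasing near $1$. Suppose that*
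$$\int_0^1\frac{\sqrt{1+g(t)}\,e^{-g(t)}}{t(1-t)}\,dt<\infty .$$
*If $u=u_n\to\infty$ and $u=o(n)$, then*
$$\mathbb P(2L_n^g>u)\sim\frac{\sqrt u\,e^{-u/2}}{\sqrt{2\pi}}\int_0^1\frac{e^{-g(t)}}{t(1-t)}\,dt .$$
*In particular, this holds for $g=g_\beta$ with any $\beta>3/4$.*

The integral condition is the one that, by [12], makes the limiting supremum finite.

**Remark 3.2.** The choice of clock comes from the Poisson rate function. With $j=\ell+2z/3$ and $s=\ell-z/3$,
$$j\ln\frac js-j+s=\frac{z^2}{2\ell}+\frac{z^4}{36\ell^3}+\cdots,$$
and there is no cubic term. The same weights appear in Bernstein's inequality. In the proof below, a cubic term would give an error bound of the same size at every dyadic time scale. Without it, the errors form a geometric series.

## 4 Proofs

The letters $c,C$ denote positive absolute constants that may vary. We use $\lesssim$, $\asymp$ and $O(\cdot)$ accordingly. Small absolute constants $\theta_3,\theta_2,\theta_1$ are fixed in this order, each small compared with the previous one. The constant $c_0$ is chosen last.

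### 4.1 Coordinates and kernels

To $(t,x)$ we attach
$$\sigma=n\tau,\quad d=n(x-t),\quad N=n\tau(1-\tau),\quad y=R\sqrt N,\quad\theta=\frac{|y|}N=\frac{|R|}{\sqrt N},\quad w=\frac12\ln\frac\tau{1-\tau}.$$
We identify $(t,x)$ with $\zeta=(\sigma,y)$. The quantities $\tau,N,R,\theta,w$ make sense for every $\zeta\in(0,n)\times\mathbb R$. Primes refer to a second point $\zeta'$.

The bridge in these coordinates is $Y(\sigma)=\sqrt n\,B(\sigma/n)$. Its $R$-coordinate is $\chi$, which is stationary in the time $w$ with correlation $e^{-|w-w'|}$.

The *graph* is the graph of $\widehat G_n$ with its jumps filled in. Along it, $d$ is a $3$-Lipschitz function of $\sigma$. A *state* is a point $(t,\widehat G_n(t))$, and a *lattice point* is a point with $nx\in\mathbb Z$.

An *exit set* is a closed set of the form $\{R\ge\beta_+(\tau)\}\cup\{R\le-\beta_-(\tau)\}$ whose $\tau$-range is compact in $(0,1)$. If $Y$ visits it with probability at most $0.3$, then $|R|>1/2$ on it. In the lemmas, $\zeta$ and $\zeta'$ satisfy $|R|,|R'|\ge1/2$ unless stated otherwise.

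For $\ell=\sigma'-\sigma>0$ put
$$\rho=e^{-|w'-w|},\qquad\bar\theta=\theta+\theta',\qquad\Omega=(1-\rho)(R+R')^2+\frac{(R-R')^2}{1-\rho}.$$
We have $dw/d\sigma=1/(2N)$ and $|dN/d\sigma|\le1$. Hence, for $\rho\ge1/2$,
$$N\asymp N',\qquad1-\rho\asymp\ell/N,\qquad\Omega\asymp\bar\theta^2\ell+(y'-y)^2/\ell. \tag{4.1}$$

Let $\gamma(\ell,z)$ be the $N(0,\ell)$ density. For integer $j=\ell+2z/3$ and $s=\ell-z/3$, let $p(\ell,z)=e^{-s}s^j/j!$, with $p=0$ if $j<0$ or $s<0$. Dividing the transition density by the marginal density at $\zeta'$, first for $Y$ and then for the empirical process, gives the kernels
$$k(\zeta,\zeta')=\gamma(\ell,y'-y)\,\Gamma(\zeta,\zeta'),\qquad\Gamma=\frac{\gamma(n,0)}{\gamma(\sigma',y')\gamma(n-\sigma,y)},$$
$$k^\circ(\zeta,\zeta')=\frac{p(\ell,d'-d)\,p(n,0)}{p(\sigma',d')\,p(n-\sigma,-d)}.$$
We set $k=0$ for $\ell\le0$. The kernel $k^\circ$ is defined for lattice points with $\ell\ge0$. Mehler's formula gives
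$$k=\frac{e^{M}}{\sqrt{1-\rho^2}},\qquad M=\frac{\rho(R+R')^2}{4(1+\rho)}-\frac{\rho(R-R')^2}{4(1-\rho)},\qquad\frac\Omega{16}\le\frac{R^2+R'^2}4-M\le\frac\Omega4. \tag{4.2}$$

We use two consequences of the strong Markov property, the first in reversed time. All laws here are sub-probability measures.

- If $\mu$ is the law of the last point of $Y$ in a closed set, then $k(\zeta,\zeta')\mu(d\zeta')$ is that law, on $\{\ell>0\}$, for the bridge started at $\zeta$.
- If $\nu$ is the law of the first state in a closed set, then $k^\circ(\zeta,\zeta')\nu(d\zeta)$ is that law, on $\{\ell\ge0\}$, given that $\zeta'$ is a state.

In particular, both of these measures have mass at most one.

We extend $k^\circ$ to nonlattice points $\zeta'$ with small $\theta'$. Let $V_1,V_2$ be independent and uniform on $[-\frac12,\frac12]$. Let $\zeta''$ be the lattice point with $\sigma''=\sigma'$ whose count $nx''$ is the integer nearest to $nx'-\frac29+V_1+V_2$. Then $d''$ is stochastically increasing in $d'$, and
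$$d''=d'-\tfrac13+V,\qquad|V|\le\tfrac94,\qquad\mathbb EV=0,\qquad\mathbb EV^2=\tfrac9{16}. \tag{4.3}$$
Put $k^*(\zeta,\zeta')=\mathbb E\,k^\circ(\zeta,\zeta'')$.

Write $\zeta^a=(\sigma,y+a\operatorname{sign}y)$ for the outward shift. For $|a|\ge1$ let $\omega_a(\zeta)=\mathbf 1\{\theta|a|\le\theta_1\}$.

Put $r=1/(8\theta)$, so that $r\le|y|/2$ and $r^2\le N/16$. A pair with $\ell\ge0$ is *near* if $\ell\le r^2$ and $|y'-y|\le r$, and *far* otherwise. A near pair lies on one side of zero and has $\rho\ge1/2$ and $\theta/3\le\theta'\le2\theta$. Finally, let
$$q(\zeta)=\frac{e^{-R^2/2}}{|R|},\qquad\Xi=\frac{\rho\,e^{-\Omega/64}}{\sqrt{q(\zeta)q(\zeta')}}\,\mathbf 1\{\ell>0\},\qquad\mathcal E_\ell=\frac{65}{288}\,\partial_y^2-\frac\ell{36}\,\partial_y^4 .$$
The operator $\mathcal E_\ell$ acts on the first argument of $k$. The next three lemmas are proved in the Appendix.

**Lemma 4.1.** *Let $\zeta,\zeta'$ be lattice points with $|R|,|R'|\ge1/4$, $\bar\theta\le\theta_3$ and $\ell\ge0$.*

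*(a) If $\rho\le1/2$, then $k^\circ=k\exp O(\bar\theta+\bar\theta^2\rho\Omega)$.*

*(b) If $\rho\ge1/2$, then $k^\circ=\Gamma\,p(\ell,d'-d)\exp O(\bar\theta+\bar\theta^3|y'-y|+\bar\theta^4\ell)$. Also $d'-d=y'-y+O(\bar\theta^2|y'-y|+\bar\theta^3\ell)$, and this holds for nonlattice points too.*

*(c) Let $\ell+2z/3\in\mathbb Z$ and $\xi=z/\sqrt\ell$. For $\ell\ge1$,*
$$p(\ell,z)=\Bigl(1-\frac1{18}\partial_z^2-\frac\ell{36}\partial_z^4\Bigr)\gamma\bigl(\ell,z+\tfrac13\bigr)+O\bigl(\ell^{-3/2}e^{C|\xi|}\bigr)\gamma(\ell,z).$$
*For all $\ell>0$, $p(\ell,z)/\gamma(\ell,z)=1+O(\ell^{-1/2}e^{C|\xi|})$.*

**Lemma 4.2.** *Let $(\zeta,\zeta')$ be far, let $|a|\ge1$, and write $k=k(\zeta,\zeta')$.*

*(a) $k\le2+C\Xi$.*

*(b) $|\omega_a(\zeta)k(\zeta^a,\zeta')-k|\lesssim|a|\bar\theta(1+\Xi)$.*

*(c) If $\zeta$ is a lattice point with $\theta\le\theta_2$, then $|\omega_a(\zeta')k^*(\zeta,\zeta'^a)-k|\lesssim|a|\bar\theta(1+\Xi)$.*

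*(d) If $\omega_a(\zeta)=1$ and $0<\ell\le r^2$, then $|\mathcal E_\ell k(\zeta^a,\zeta')|\lesssim\theta(1+\Xi)$.*

**Lemma 4.3.** *Let $(\zeta,\zeta')$ be near, let $\zeta$ be a lattice point, and let $\omega_a(\zeta)=\omega_a(\zeta')=1$. Put $\xi=(y'-y-a\operatorname{sign}y)/\sqrt\ell$. If $\ell\ge1$, then*
$$k^*(\zeta,\zeta'^{-a})=(k+\mathcal E_\ell k)(\zeta^a,\zeta')+O\Bigl(|a|\theta+\bigl(\ell^{-3/2}+|a|\theta\ell^{-1/2}\bigr)e^{C|\xi|}\Bigr)k(\zeta^a,\zeta').$$
*If $0\le\ell\le s$, then $k^*(\zeta,\zeta'^{-a})\le C_{s,a}\,k((\sigma-1,y),\zeta')$.*

### 4.2 Cells

Partition $\{|R|\ge1/2\}$ into the cells
$$Q=\{\pm R\ge\tfrac12,\ m-1\le R^2<m,\ i\le mw<i+1\},\qquad m\in\mathbb N,\ i\in\mathbb Z.$$
Put $q(Q)=m^{-1/2}e^{-m/2}$, so that $q\asymp q(Q)$ on $Q$.

**Lemma 4.4.** *$Y$ visits $Q$ with probability $\lesssim q(Q)$. If $\theta\le\theta_2$ somewhere on $Q$, then $Q$ contains a state with probability $\lesssim q(Q)$.*

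**Proof.** Take $\zeta$ on the same side as $Q$, with $R^2=m$ and $w=(i-1)/m$. For $\zeta'\in\overline Q$ we have $1-\rho\asymp1/m$ and $\Omega\lesssim1$. Thus $k\gtrsim1/q(Q)$ by (4.2). Integrating against the law of the last point in $\overline Q$ proves the first claim.

For the second, take a lattice point $\zeta'$ on the same side with $w'=(i+2)/m$ and $m\le R'^2\le m+1$. For $\zeta\in\overline Q$ we again have $\Omega\lesssim1$, and $\ell\asymp\theta^{-2}$ is large. Lemma 4.1 gives $k^\circ\gtrsim k\gtrsim1/q(Q)$. Integrate against the law of the first state in $\overline Q$. $\Box$

Call a positive function $\phi$ a *weight* if
$$\phi(\zeta)\le2\rho^{-1}\bigl(1+\bigl||R|-|R'|\bigr|\bigr)\phi(\zeta')$$
for all pairs, in either order. Since $\tau\theta=|R|e^w/\sqrt n$ and $(1-\tau)\theta=|R|e^{-w}/\sqrt n$, the functions $\theta$, $\min(1,a\tau\theta)$ and $\min(1,a(1-\tau)\theta)$ are weights for every $a>0$. On a cell, a weight is comparable to $\phi(Q)=\sup_Q\phi$.

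**Lemma 4.5.** *Let $\phi$ be a weight, and let $\lambda,\lambda'$ be measures with $\lambda(Q),\lambda'(Q)\lesssim q(Q)$ for all cells. Then*
$$\iint(\phi(\zeta)+\phi(\zeta'))\,\Xi\,d\lambda\,d\lambda'\lesssim\Bigl(\int\phi\,d\lambda\int\phi\,d\lambda'\Bigr)^{1/2}.$$

**Proof.** We have $(\phi+\phi')\rho\lesssim\sqrt{\phi\phi'\rho}\,(1+\Omega)$. Hence $Q\times Q'$ contributes at most
$$C\,U_{QQ'}\sqrt{\phi(Q)\lambda(Q)\,\phi(Q')\lambda'(Q')},\qquad U_{QQ'}=\sup_{Q\times Q'}\sqrt\rho\,e^{-\Omega/128}.$$
Now $\Omega\ge2|R^2-R'^2|$ and $\Omega\ge2(1-\rho)R'^2$. For fixed $Q$ and $m'$, at most $C(1+|m-m'|)$ cells $Q'$ overlap $Q$ in time. Counting the others by their distance $j/m'$ from $Q$, the sum of $U_{QQ'}$ over the cells of index $m'$ is at most
$$Ce^{-c|m-m'|}\Bigl(1+|m-m'|+\sum_{j\ge0}e^{-j/(2m')-c\min(j,m')}\Bigr).$$
So the symmetric matrix $U$ has bounded row sums, and the Cauchy–Schwarz inequality gives the claim. $\Box$

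**Lemma 4.6.** *Let $\mathcal C$ be an exit set that $Y$ visits with probability at most $0.3$. Let $\mu$ be the law of the last, or of the first, point of $Y$ in $\mathcal C$. For every weight $\phi$,*
$$\int\phi\,d\mu\asymp\sum_{Q\cap\mathcal C\ne\emptyset}\phi(Q)q(Q).$$

**Proof.** The sum is finite, and the upper bound follows from Lemma 4.4. By time reversal it suffices to prove the lower bound for the last point.

In each cell $Q$ meeting $\mathcal C$ choose a point of $\mathcal C$, with coordinates $(w,R)$. Let $\zeta_Q$ be the point on the same side with
$$w_Q=w-1/m,\qquad|R_Q|=e^{1/m}\bigl(|R|+2/\sqrt m\bigr).$$
Then $m\le R_Q^2\le m+C$. The process started at $\zeta_Q$ is in $\mathcal C$ at time $w$ with probability at least $\Phi(\sqrt2)>0.9$, where $\Phi$ is the standard normal distribution function.

All pairs $(\zeta_Q,\zeta')$ with $w'\ge w$ are far, because a near pair has $w'-w_Q\le1/(64R_Q^2)$. By Lemma 4.2(a),
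$$0.9\le0.6+C\int\Xi(\zeta_Q,\zeta')\,\mu(d\zeta').$$
Each cell contains boundedly many of the points $\zeta_Q$. Therefore Lemma 4.5 applies to $\lambda=\sum q(Q)\delta_{\zeta_Q}$ and gives
$$\int\phi\,d\lambda\lesssim\Bigl(\int\phi\,d\lambda\int\phi\,d\mu\Bigr)^{1/2}.$$
Since $\int\phi\,d\lambda$ is comparable to the sum, the claim follows. $\Box$

**Lemma 4.7.** *Fix a small $\vartheta>0$. For $N_0\ge1$ let $F=\{\theta\ge\vartheta,\ N\ge N_0\}$. Each of the following is at most $C_\vartheta e^{-c_\vartheta N_0}$:*

*(a) the sum of $(1+\theta(Q))q(Q)$ over the cells meeting $F$;*

*(b) the probability that the graph meets $F$;*

*(c) the probability that the graph meets $F$ up to time $\sigma'$, given that $\zeta'$ is a state, where $\theta'\le c\vartheta$.*

**Proof.** A cell meeting $F$ has $m\ge\vartheta^2N_0$ and $\theta(Q)\lesssim\sqrt m$. For each $m$ there are $O_\vartheta(m\ln(m+1))$ such cells. This proves (a).

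For (b) and (c) we may assume that $N_0$ is large. On $F$ we have $|d|\ge\vartheta N/2$. If the graph meets $F$, it therefore has $|d|\ge\vartheta N/3$ at the preceding integer time $\sigma$. Let $t$ be the abscissa of the point with this $\sigma$ and $d=\pm\vartheta N/3$, with the appropriate sign. By monotonicity, $n|\widehat G_n(t)-t|\ge\vartheta N/3$ almost surely.

The variable $n(\widehat G_n(t)-t)$ is a centered binomial with variance $O(N)$. In case (c) we have $t\le t'$, and $n\widehat G_n(t)$ is $\mathrm{Bin}(nx',t/t')$. Its variance is $O(N)$, and its mean differs from $nt$ by $|d'|t/t'\lesssim\theta'N$. In both cases Bernstein's inequality gives the bound $2e^{-c_\vartheta N}$. Sum over the integers $\sigma$ with $N\ge N_0-1$. $\Box$

### 4.3 The main estimate

Let $S$ be as in Theorem 2.1. Put $\mathcal B^\pm=\{\pm R\ge b_\pm(\tau)\}$, $\mathcal B=\mathcal B^+\cup\mathcal B^-$, and
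$$D=\sum_{Q\cap\mathcal B\ne\emptyset}\theta(Q)q(Q).$$
Our aim is to show that $|P_n(S)-P(S)|\lesssim D$.

Let $\mu$ and $\mu^\pm$ be the laws of the last points of $Y$ in $\mathcal B$ and $\mathcal B^\pm$.

Round the ordinates of $S^+$ up, and those of $S^-$ down, to multiples of $1/n$. Let $\widehat A=\widehat A^+\cup\widehat A^-\subset A$ be the resulting union of quadrants. It has the same lattice points as $A$. Almost surely, the first point of the graph in $\widehat A^+$ or in $\widehat A^-$ is a state. Let $\nu$ and $\nu^\pm$ be the laws of the first points in $\widehat A$ and $\widehat A^\pm$.

All these measures are carried by $\mathcal B$. The masses of $\mu$ and $\nu$ are $P(S)$ and $P_n(S)$.

Let $N_*=\min_SN$. Then $N\ge N_*/5$ on $\mathcal B$. By (2.1), $\theta\le2c_0$ on $S$. Hence $N_*\ge(4c_0)^{-2}$ and $D\gtrsim N_*^{-1/2}e^{-2c_0^2N_*}$. Consequently, for any fixed $c',\epsilon>0$,
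$$e^{-c'N_*}\le\epsilon D\quad\text{if }c_0\text{ is small enough}. \tag{4.4}$$
Lemma 4.7 with $\vartheta=\theta_2$ now gives
$$\nu(\theta>\theta_2)\lesssim D,\qquad\omega_a(\zeta')\int_{\theta>\theta_2}k^*(\zeta,\zeta'^{a})\,\nu(d\zeta)\lesssim D. \tag{4.5}$$
Together with Lemmas 4.4 and 4.5, this yields, for $a\ge1$,
$$\int_{\theta\le\theta_2}\theta\,d\nu\lesssim D,\qquad(\mu+\nu)(\theta a\ge\theta_1/6)\lesssim aD,\qquad\iint_{\theta\le\theta_2}\bar\theta(1+\Xi)\,d\nu\,d\mu\lesssim D. \tag{4.6}$$
The bounds (4.5) and (4.6) also hold with $\mu^\pm$ or $\nu^\pm$ in place of $\mu$ or $\nu$.

Define
$$h_s(\zeta)=\int_{\ell>s}k(\zeta,\zeta')\,\mu(d\zeta'),\qquad h_s^*(\zeta')=\int_{\ell>s}k^*(\zeta,\zeta')\,\nu(d\zeta).$$
Define $h_s^\pm$ and $h_s^{*\pm}$ in the same way from $\mu^\pm$ and $\nu^\pm$. Thus $h_s(\zeta)$ is the probability of visiting $\mathcal B$ after time $\sigma+s$, starting from $\zeta$. Write $h=h_0$, with $h=0$ at times $\ge n$.

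Fix $s_0\ge1$, to be chosen below. Until then, no implied constant depends on it. Put
$$W(s,a)=\int\operatorname*{osc}_{|z|\le a}h(\sigma+s,y+z)\,\nu(d\zeta),\qquad\Lambda=\sup_{s\ge s_0,\ a\ge\sqrt s}\frac{W(s,a)}a\le1 .$$

We record two consequences of this definition. Start the bridge at $\tilde\zeta=(\sigma,\tilde y)$ with $|\tilde y-y|\le a$, and let $s\le2r^2$. With $Z$ standard normal,
$$Y(\sigma+s)=\tilde y\Bigl(1-\frac s{n-\sigma}\Bigr)+Z\sqrt{s\Bigl(1-\frac s{n-\sigma}\Bigr)}. \tag{4.7}$$
Hence $|Y(\sigma+s)-y|\le a+\sqrt s(1+|Z|)$. Also $h_s(\tilde\zeta)=\mathbb E\,h(\sigma+s,Y(\sigma+s))$.

First, differentiate the Gaussian density and subtract the constant $h(\sigma+s,y)$. For $j=2,4$ and $s\ge s_0$ this gives
$$|\partial_y^jh_s(\tilde\zeta)|\lesssim s^{-j/2},\qquad\int_{s\le2r^2}|\partial_y^jh_s(\tilde\zeta)|\,d\nu\lesssim\Lambda s^{-j/2}(a+\sqrt s). \tag{4.8}$$

Second, for $s\ge s_0$,
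$$\int_{s\le2r^2}\bigl(1-h_s(\tilde\zeta)\bigr)\,d\nu\lesssim(\Lambda+D)(a+s). \tag{4.9}$$
Indeed, the points with $\theta s>\theta_1$ have $\nu$-mass $\lesssim sD$. For any other $\zeta\in A^+$, increase $x$ by $3s/n$. For $\zeta\in A^-$, increase $t$ by $3s/(2n)$ instead. The result is a point of $A$ of the form $(\sigma+s,y+O(s))$. Points slightly further out are interior to $\mathcal B$, so $h=1$ there. Thus $1-h(\sigma+s,Y(\sigma+s))$ is bounded by the oscillation over $|z|\le a+Cs+\sqrt s|Z|$, and (4.9) follows. The same proof bounds the integral of $1-h_{s+1}(\sigma-1,y)$ by $C(\Lambda+D)s$.

For $|a|\ge1$ let
$$J(s,a)=\int\omega_a(\zeta)h_s(\zeta^a)\,\nu(d\zeta),\qquad J^*(s,a)=\int\omega_a(\zeta')h_s^*(\zeta'^{-a})\,\mu(d\zeta').$$

**Proposition 4.8.** *For $s\ge s_0$ and $|a|\ge1$,*
$$|J(s,a)-J^*(s,a)|\lesssim|a|D+\Lambda\,\frac{|a|+\sqrt s}{s}.$$

**Proof.** Both quantities are integrals against $\nu\otimes\mu$ over $\{\ell>s\}$. Far pairs contribute $O(|a|D)$ to their difference, by Lemma 4.2(b),(c), (4.5) and (4.6).

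A near pair with $\theta|a|>\theta_1/2$ also has $\theta'|a|>\theta_1/6$. Since $h_s,h_s^*\le1$, such pairs contribute $O(|a|D)$ to each of $J$ and $J^*$, by (4.6).

For the remaining near pairs, $\theta|a|\le\theta_1/2$ and Lemma 4.3 applies. We treat its terms in turn.

*The error terms.* The term $|a|\theta k$ contributes $O(|a|D)$, since $\int k\,d\mu\le1$. For the other two, split the lags into ranges $s'<\ell\le2s'$, where $s'=2^is\le r^2$. On such a range,
$$e^{C|\xi|}k(\zeta^a,\zeta')\lesssim\sum_\pm k\bigl(\zeta^{a\pm2C\sqrt{s'}},\zeta'\bigr).$$
This holds for the Gaussian factor $\gamma$, and $\Gamma$ changes only by a bounded factor.

The $\mu$-integral of each term on the right over the range is at most $1-h_{2s'}(\zeta^{a\pm2C\sqrt{s'}})$. This is at most one, and it is also controlled by (4.9). The total contribution is therefore
$$\lesssim\sum_{s'}\Bigl(s'^{-3/2}(\Lambda+D)(|a|+s')+|a|D\,s'^{-1/2}\Bigr)\lesssim|a|D+\Lambda\frac{|a|+\sqrt s}s .$$

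*The term $\mathcal E_\ell k$.* By Lemma 4.2(d) and (4.6), we may extend its integral to all $\zeta'$ with $s<\ell\le r^2$, at a cost of $O(D)$. Integration by parts in $\ell$ gives
$$\int_{s<\ell\le r^2}\mathcal E_\ell k(\zeta^a,\zeta')\,\mu(d\zeta')=\mathcal E_sh_s(\zeta^a)-\mathcal E_{r^2}h_{r^2}(\zeta^a)-\frac1{36}\int_s^{r^2}\partial_y^4h_\ell(\zeta^a)\,d\ell,$$
where $r$ is held fixed when differentiating. By (4.8), the middle term is $O(\theta^2)$ and so contributes $O(D)$. Again by (4.8), the other two contribute
$$\lesssim\Lambda\frac{|a|+\sqrt s}s+\Lambda\int_s^\infty\frac{|a|+\sqrt\ell}{\ell^2}\,d\ell\lesssim\Lambda\frac{|a|+\sqrt s}s .\qquad\Box$$

**Proposition 4.9.** *If $s_0$ is a sufficiently large absolute constant, then $\Lambda\lesssim D$.*

**Proof.** We show that, up to small errors, $J(s,a)$ increases in $a$ while $J^*(s,a)$ decreases. Proposition 4.8 then forces both to be almost constant.

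Let $s\ge s_0$, $a\ge\sqrt s$ and $b=6a$. For a point above zero the superscript "op" means $-$, and for a point below zero it means $+$. Pairs on opposite sides are far. Lemma 4.2(b),(c), (4.5) and (4.6) therefore give
$$\int\omega_b\bigl|h_s^{\rm op}(\zeta^b)-h_s^{\rm op}(\zeta^{-b})\bigr|\,d\nu+\int\omega_b\bigl|h_s^{*\rm op}(\zeta'^b)-h_s^{*\rm op}(\zeta'^{-b})\bigr|\,d\mu\lesssim aD. \tag{4.10}$$

*The bridge.* Let $y>0$ and $\omega_b(\zeta)=1$; the case $y<0$ is symmetric. The function $h-h^-$ is the probability of visiting $\mathcal B^+$ but not $\mathcal B^-$, so it increases with the starting height. The function $h^-$ decreases. Hence $\tilde h=h-2h^-$ increases, and its increments dominate the absolute increments of $h$.

Run (4.7) from $y+b$ and from $y-b$ with the same $Z$. We have $s/(n-\sigma)\le1/2$ and $\theta s\le\theta a^2\le a$. On $\{|Z|\le1\}$ the two endpoints therefore enclose $[y-a,y+a]$. Thus, with $\tilde h_s=h_s-2h_s^-$,
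$$\operatorname*{osc}_{|z|\le a}h(\sigma+s,y+z)\le2\bigl(\tilde h_s(\zeta^b)-\tilde h_s(\zeta^{-b})\bigr).$$
By (4.6) and (4.10),
$$W(s,a)\le2\bigl(J(s,b)-J(s,-b)\bigr)+CaD. \tag{4.11}$$

*The empirical process.* Adjacent lattice points with the same $\sigma'$ have the form $(t,j/n)$ and $(t-\frac1{2n},(j+1)/n)$. Given the first as a state, the earlier jumps are $j$ independent uniform points in $[0,t]$. Rescaling them and adding one more gives the jumps conditioned on the second state. In this coupling the second graph lies above the first up to time $\sigma'$.

Meeting $\widehat A^+$ but not $\widehat A^-$ before time $\sigma'-s$ is an increasing event. Since $d''$ is stochastically increasing in $d'$, the function $h_s^*-h_s^{*-}$ increases with the height. Likewise $h_s^*-h_s^{*+}$ decreases. So $h_s^*-h_s^{*\rm op}$ increases under outward shifts, and (4.10) gives
$$J^*(s,b)-J^*(s,-b)\le CaD. \tag{4.12}$$

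Combining (4.11), (4.12) and Proposition 4.8, we obtain $W(s,a)\le CaD+C\Lambda a/s$. Hence $\Lambda\le CD+C\Lambda/s_0$. Since $\Lambda$ is finite, it suffices to take $s_0\ge2C$. $\Box$

### 4.4 Proofs of the main results

**Proof of Theorem 2.1.** Fix $s_0$ as in Proposition 4.9. For $a=\pm6$, define $J(a)$ and $J^*(a)$ as before, but with the integrals taken over all lags $\ell\ge0$.

The lags $\ell>s_0$ contribute $O(D)$ to $J(a)-J^*(a)$, by the two propositions. Consider the pairs with $\ell\le s_0$. The far pairs, and the near pairs with $12s_0\theta>\theta_1$, are treated as at the start of the proof of Proposition 4.8. The other near pairs contribute $O(D)$ to each of $J(a)$ and $J^*(a)$, by (4.9), its variant for the starting point $(\sigma-1,y)$, and the last statement of Lemma 4.3. Therefore
$$|J(\pm6)-J^*(\pm6)|\lesssim D .$$

If $\zeta\in\widehat A$ and $\omega_6(\zeta)=1$, then $\zeta^6$ is interior to $\mathcal B$, so $h(\zeta^6)=1$. Thus
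$$J(6)\ge P_n(S)-CD,\qquad J^*(6)\le P(S).$$
If $\zeta'\in\mathcal B$ and $\omega_6(\zeta')=1$, then by (4.3) all lattice points used in $k^*(\cdot,\zeta'^6)$ lie in $\widehat A$. So $\int k^*(\zeta,\zeta'^6)\,\nu(d\zeta)=1$, and
$$J^*(-6)\ge P(S)-CD,\qquad J(-6)\le P_n(S).$$
Together these give
$$|P_n(S)-P(S)|\le C_1D. \tag{4.13}$$
Lemma 4.6, with $\phi=\theta$ and the first point, turns (4.13) into (2.3).

We turn to (2.2). Let $\mathcal C=\mathcal C^+\cup\mathcal C^-$ be an exit set, and let $\mathcal C_a$ be its outward shift by $a>0$. Write $\Pi(\cdot)$ for the probability that $Y$ visits a set. We claim that, if $\Pi(\mathcal C)\le0.3$,
$$\Pi(\mathcal C)-\Pi(\mathcal C_a)\ge c_1\sum_{Q\cap\mathcal C\ne\emptyset}\min(1,a\theta(Q))\,q(Q). \tag{4.14}$$

If $Y$ visits $\mathcal C_a^+$, then $Y(\sigma)-a\sigma/n$ visits $\mathcal C^+$. Up to time $\sigma$, the latter process has the following density with respect to $Y$, when $Y(\sigma)=y>0$:
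$$\frac{\gamma(n-\sigma,y+a)\,\gamma(n,0)}{\gamma(n-\sigma,y)\,\gamma(n,a)}\le e^{-a\tau\theta}.$$
Hence $\Pi(\mathcal C^+)-\Pi(\mathcal C_a^+)$ is at least the integral of $1-e^{-a\tau\theta}$ against the law of the first point in $\mathcal C^+$. Time reversal gives the same bound with $1-\tau$ and the last point. Lemma 4.6 now proves (4.14) for $\mathcal C^+$, and by symmetry for $\mathcal C^-$.

The finite-dimensional densities of $Y$ are multivariate totally positive of order two. They remain so when $Y$ is conditioned to stay below a barrier. Increasing events are therefore positively correlated under the conditioned law [9], and this passes to continuous time by discretization. Condition on avoiding $\mathcal C_a^+$, and consider the events of visiting $\mathcal C^+$ and of avoiding $\mathcal C^-$. The second has conditional probability at least $0.7$. Thus
$$\Pi(\mathcal C)-\Pi(\mathcal C_a)\ge0.7\bigl(\Pi(\mathcal C^+)-\Pi(\mathcal C_a^+)\bigr).$$
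The same holds with $\mathcal C^-$, and (4.14) follows.

Fix $a=10C_1/c_1$. By Lemma 4.7(a) and (4.4), the cells with $a\theta(Q)>1$ contribute at most $D/2$ to $D$, if $c_0$ is small enough. So (4.14) for $\mathcal C=\mathcal B$ gives
$$P(S)-P(S,a)\ge5C_1D .$$
With (4.13), this proves the lower bound in (2.2). It also shows that $C_1D\le1/20$, so $P_n(S)\le0.3$.

If $P(S,-a)>0.3$, the upper bound is therefore trivial. Otherwise apply (4.14) to the set obtained by moving the boundaries of $\mathcal B$ inwards by $a$. This set contains $\mathcal B$, so $P(S,-a)-P(S)\ge5C_1D$. Now (4.13) completes the proof. $\Box$

**Proof of Corollary 2.2.** On $\mathcal B$ we have $N\gtrsim n\delta$. On the quadrant of a constraint violating (2.1) we also have $\theta\ge\vartheta$, for an absolute $\vartheta>0$. By Lemmas 4.4 and 4.7, deleting all such constraints changes $P_n(S)$ and $P(S)$ by at most $Ce^{-c'n\delta}$. This is $O(P(S)/\sqrt{n\delta})$ if the constant $c$ of the corollary is small enough.

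For the remaining constraints, (4.13) and Lemma 4.6 bound the error by $C\int\theta\,d\mu$. Put $L=\ln(1/P(S))$. The region $R^2\le8L$ contributes $\lesssim P(S)\sqrt{L/(n\delta)}$. By Lemma 4.4, the rest contributes
$$\lesssim(n\delta)^{-1/2}\sum_{m\ge8L}me^{-m/2}\lesssim P(S)/\sqrt{n\delta}.\qquad\Box$$

**Proof of Theorem 3.1.** Fix a small $\delta>0$ and let
$$S=\{(t,x):\delta\le t\le1-\delta,\ R^2=u+2g(t)\}.$$
Since $u=o(n)$, this set consists of two curves that tend uniformly to the diagonal.

A point of the quadrant with corner $(t_0,x_0)\in S$ has $R^2\ge u+2g(t_0)$ and $\delta/3\le\tau\le1-\delta/3$. By Pinsker's inequality it also has $|\tau-t_0|\le|x-t|\le|R|/(2\sqrt n)$. Put
$$\mathcal C(\epsilon)=\{\delta+\epsilon\le\tau\le1-\delta-\epsilon,\ R^2\ge u+2g(\tau)+\epsilon\}.$$
For small $\epsilon>0$ and large $n$,
$$\mathcal C(\epsilon)\subset\mathcal B\subset\mathcal C(-\epsilon)\cup\{\delta/3\le\tau\le1-\delta/3,\ R^2\ge2u\}.$$
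By (1.1) for compact intervals and Corollary 2.2,
$$P_n(S)\sim P(S)\sim\frac{\sqrt u\,e^{-u/2}}{\sqrt{2\pi}}\int_\delta^{1-\delta}\frac{e^{-g(t)}}{t(1-t)}\,dt .$$
Changing $u$ by $o(1)$ shows that it does not matter whether the inequalities are strict.

For the ends of the interval we show that, for $0<s\le1/8$ and $v\ge1$,
$$\mathbb P\Bigl(\sup_{s\le t\le2s}2nK(\widehat G_n(t),t)>v\Bigr)\lesssim\sqrt v\,e^{-v/2}. \tag{4.15}$$

Suppose first that $v\le c\,ns$ with $c$ small. The states with $t\in[s,2s]$ have $N\ge ns/3$. By Lemma 4.7, a state with $\theta>\theta_2$ occurs there with probability $\lesssim e^{-v/2}$. The other states have $\tau\asymp s$. Those with $R^2>v$ are thus covered by $O(m)$ cells of each index $m\ge v$, and Lemma 4.4 gives (4.15).

Suppose next that $v>c\,ns$. Then $2nK(x,t)\ge v$ forces $|x-t|\gtrsim t$. Moreover, $2nK(j/n,t)\ge v$ on all of $[s,2s]$ once $j\ge Cv$. By monotonicity, the event in (4.15) is covered by tail events $\{n\widehat G_n(t_j)\ge j\}$ and $\{n\widehat G_n(t_j')\le j\}$, with at most two for each $j\le\min(n,Cv+1)$. Each has $2nK\ge v$ at its endpoint. The binomial terms in these tails decay geometrically. By Stirling's formula, each tail has probability
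$$\lesssim(1+\min(j,n-j))^{-1/2}e^{-v/2}.$$
Summing over $j$ gives (4.15).

Apply (4.15) with $s=2^{-i}\delta$, $i\ge1$, and $v=u+2g(2s)$. The function $\sqrt{1+g}\,e^{-g}$ decreases in $g$. Hence $(0,\delta]$ contributes at most
$$C\sqrt u\,e^{-u/2}\int_0^{2\delta}\frac{\sqrt{1+g(t)}\,e^{-g(t)}}t\,dt .$$
The interval $[1-\delta,1)$ is symmetric. Letting $\delta\to0$ proves the formula.

For $g_\beta$ the integrand in the hypothesis is of order $t^{-1}(\ln\frac1t)^{-1}(\ln\ln\frac1t)^{1/2-2\beta}$ near zero. This is integrable when $\beta>3/4$. $\Box$

## 5 Appendix

**Proof of Lemma 4.1.** Let
$$\psi(v)=\Bigl(1+\frac{2v}3\Bigr)\ln\frac{1+2v/3}{1-v/3}-v,\qquad H(\ell,z)=\ell\,\psi(z/\ell).$$
Then $\psi''(v)=(1+2v/3)^{-1}(1-v/3)^{-2}\ge1$. Hence $\psi(v)\ge v^2/2$ and $\psi(v)=v^2/2+v^4/36+O(|v|^5)$. With $j=\ell+2z/3$, we always have $p\le e^{-H}\le e^{-z^2/(2\ell)}$. For $j\ge1$, Stirling's formula gives
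$$p(\ell,z)=\frac{e^{-H(\ell,z)}}{\sqrt{2\pi j}}\exp\Bigl(-\frac1{12j}+O(j^{-3})\Bigr). \tag{5.1}$$

*(c)* For $\ell\ge1$ and $|\xi|\le\ell^{1/4}$, expansion of (5.1) gives
$$p(\ell,z)=\gamma\bigl(\ell,z+\tfrac13\bigr)\Bigl(1-\frac{\xi^4-4\xi^2+1}{36\ell}+O\bigl(\ell^{-3/2}e^{|\xi|}\bigr)\Bigr).$$
Since $\xi^4-4\xi^2+1=(\xi^4-6\xi^2+3)+2(\xi^2-1)$, this is the first formula. For $|\xi|>\ell^{1/4}$ the error term dominates both sides, because $p\le\sqrt{2\pi\ell}\,\gamma$. The second formula follows from the first if $\ell\ge1$, and from this last bound if $\ell<1$.

*(b)* We have $R^2/2=H(\sigma,d)+H(n-\sigma,-d)$. Put $v=d/N$ and $\tilde\psi(v)=2\psi(v)/v^2=1+O(v^2)$. Then
$$(y/d)^2=(1-\tau)\,\tilde\psi((1-\tau)v)+\tau\,\tilde\psi(-\tau v). \tag{5.2}$$
Define
$$f(\zeta)=H(\sigma,d)-\frac{y^2}{2\sigma}=\frac{y^2}{2(n-\sigma)}-H(n-\sigma,-d).$$
By (5.2),
$$d-y=N(y/N)^3F_1(\tau,y/N),\qquad f=N(y/N)^4F_2(\tau,y/N),$$
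where $F_1,F_2$ are smooth near $[0,1]\times\{0\}$ and do not depend on $n$. For $\rho\ge1/2$ we have $N|y'/N'-y/N|\lesssim|y'-y|+\bar\theta\ell$. This gives the estimate for $d'-d$, and also
$$|f(\zeta')-f(\zeta)|\lesssim\bar\theta^3|y'-y|+\bar\theta^4\ell .$$
Applying (5.1) to the three outer factors of $k^\circ$ yields $k^\circ=\Gamma\,p(\ell,d'-d)\exp(f(\zeta')-f(\zeta)+O(\bar\theta))$.

*(a)* We use the identities
$$\rho^2=\frac\sigma{\sigma'}\cdot\frac{n-\sigma'}{n-\sigma},\qquad1-\rho^2=\frac{n\ell}{\sigma'(n-\sigma)},\qquad\frac{\sqrt{NN'}}\ell=\frac\rho{1-\rho^2}.$$
They show that $\ell\ge\frac34\max(N,N')$. Hence $v_*=(|d|+|d'|)/\ell\lesssim\bar\theta$.

Let $H_4(\ell,z)=H(\ell,z)-z^2/(2\ell)$. Applying (5.1) to all four factors gives
$$k^\circ=(1-\rho^2)^{-1/2}\exp\bigl(\widetilde M+\Delta+O(\bar\theta)\bigr),\qquad\Delta=H_4(\sigma',d')-H_4(\ell,d'-d)+H_4(n-\sigma,-d).$$
Here $\widetilde M$ is $M$ with $d/\sqrt N$ and $d'/\sqrt{N'}$ in place of $R$ and $R'$. By (5.2), $|\widetilde M-M|\lesssim\bar\theta^2\rho(R^2+R'^2)$.

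The reflection $(\sigma,d)\mapsto(n-\sigma,-d)$ exchanges the roles of the two points, so we may assume that $\sigma\le n-\sigma'$. Then $\sigma/\sigma'\le\rho$, and $N/\ell\le\sigma/\ell\le2\rho$. By the mean value theorem,
$$|\Delta|\lesssim|d|v_*^3+\sigma v_*^4\lesssim\bar\theta^2\rho(R^2+R'^2).$$
Finally, $R^2+R'^2\le\Omega$ when $\rho\le1/2$. $\Box$

**Proof of Lemma 4.2.** For a far pair with $\ell=0$ all the kernels involved vanish, so let $\ell>0$. We first note that
$$(1-\rho)\,\Omega\gtrsim\frac1{\min(R^2,R'^2)},\qquad\text{and}\qquad\ell^{-1}\lesssim\theta^2\Omega\quad\text{if }\rho\ge\tfrac12. \tag{5.3}$$
For $\rho\le1/2$ the first bound is clear. For $\rho\ge1/2$, (4.1) and the definition of a far pair give $\ell\Omega\gtrsim r^2$. This is the second bound, and it implies $(1-\rho)\Omega\gtrsim R^{-2}$. In the remaining case $|R'|<|R|/2$, we have $(1-\rho)\Omega\ge(R-R')^2\ge1/16$.

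Next we show that
$$e^{\rho\Omega/32}k\le2+C\Xi, \tag{5.4}$$
which includes (a). For $\rho\ge1/2$ this follows from (4.2), because $(1-\rho)^{-1/2}\lesssim\sqrt{|RR'|\Omega}$ by (5.3). For $\rho\le1/2$ put $z=M+\rho\Omega/32$. Then $z\le\rho\Omega$, so $e^z\le1+\rho\Omega e^z$, and (4.2) again gives (5.4).

Now move $y$ by at most $5|a|$, where $\omega_a(\zeta)=1$. Put $\eta=|a|/\sqrt{N(1-\rho)}$. By (5.3), $\eta\lesssim|a|\theta\sqrt\Omega$. The move changes $\sqrt\Omega$ by $O(\eta)$ and $M$ by $O(\rho\eta\sqrt\Omega)$. So $\Omega$ changes by a bounded factor, and $k$ is multiplied by
$$\exp O(|a|\theta\rho\Omega)=1+O\bigl(|a|\theta e^{\rho\Omega/128}\bigr). \tag{5.5}$$
The same holds for a move of $y'$, with $\theta'$ in place of $\theta$.

If $\omega_a(\zeta)=1$, then (b) follows from (5.4) and (5.5). If the indicator in (b) or (c) vanishes, then $|a|\bar\theta>\theta_1$ and the bound follows from (a).

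For (c) with $\omega_a(\zeta')=1$, let $\zeta''$ be one of the lattice points used in $k^*(\zeta,\zeta'^a)$. Then $|y''-y'|\le5|a|$. We claim that
$$k^\circ(\zeta,\zeta'')=k(\zeta,\zeta'')\bigl(1+O(\bar\theta e^{\rho\Omega/128})\bigr).$$
For $\rho\le1/2$ this follows from Lemma 4.1(a). For $\rho\ge1/2$, Lemma 4.1(b) and (4.1) show that the ratio of the two kernels is
$$\frac{p(\ell,d''-d)}{\gamma(\ell,d''-d)}\exp O(\bar\theta+\bar\theta^2\Omega).$$
The first factor is $1+O(\theta\sqrt\Omega\,e^{C\sqrt\Omega})$, by Lemma 4.1(c) and (5.3). This proves the claim. Together with (5.4) and (5.5), it gives (c).

For (d), note that $\partial_y\ln k=O(\sqrt{\Omega/\ell})$ and $\partial_y^2\ln k=O(1/\ell)$, and that higher derivatives of $\ln k$ vanish. Hence $|\mathcal E_\ell k|\lesssim\ell^{-1}(1+\Omega)^2k$ at $(\zeta^a,\zeta')$. Now apply (5.3)–(5.5). $\Box$

**Proof of Lemma 4.3.** Put $z=y'-y-a\operatorname{sign}y$. Let $\zeta''$ be the random lattice point used in $k^*(\zeta,\zeta'^{-a})$. The logarithmic derivatives of $\Gamma$ in $y$ and $y'$ are $O(\theta)$. Also $|z|\lesssim1/\theta$ and $\ell\lesssim\theta^{-2}$. Lemma 4.1(b) and (4.3) therefore give
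$$k^\circ(\zeta,\zeta'')=\bigl(1+O(|a|\theta)\bigr)\,\Gamma(\zeta^a,\zeta')\,p(\ell,d''-d),\qquad d''-d=z-\tfrac13+V+O(\theta). \tag{5.6}$$

For $\ell\ge1$, insert Lemma 4.1(c) and expand in $V$ to second order. The shifts by $1/3$ cancel, and $\frac12\mathbb EV^2-\frac1{18}=\frac{65}{288}$. Thus
$$\mathbb E\,p(\ell,d''-d)=(1+\mathcal E_\ell)\gamma(\ell,z)+O\bigl((\ell^{-3/2}+\theta\ell^{-1/2})e^{C|\xi|}\bigr)\gamma(\ell,z).$$
Since $\partial_y^j\Gamma=O(\theta^j)\Gamma$ and $\theta\le\ell^{-1/2}$, Leibniz's rule gives
$$\Gamma\,\mathcal E_\ell\gamma=\mathcal E_\ell k+O\bigl(\theta\ell^{-1/2}e^{C|\xi|}\bigr)k .$$
This proves the first statement.

For $\ell\le s$, the factor $p$ in (5.6) is at most one and vanishes unless $|z|\le3s+C$. On that range $\gamma(\ell+1,y'-y)$ is bounded below by a constant depending only on $s$ and $a$. Also $\Gamma(\zeta^a,\zeta')\asymp\Gamma((\sigma-1,y),\zeta')$. This proves the second statement. $\Box$

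## References

[1] D. Alfers and H. Dinges. A normal approximation for Beta and Gamma tail probabilities. *Z. Wahrsch. Verw. Gebiete* 65 (1984), 399–420.

[2] I. Benjamini, R. Pemantle and Y. Peres. Martin capacity for Markov chains. *Ann. Probab.* 23 (1995), 1332–1346.

[3] R. H. Berk and D. H. Jones. Goodness-of-fit test statistics that dominate the Kolmogorov statistics. *Z. Wahrsch. Verw. Gebiete* 47 (1979), 47–59.

[4] K. A. Borovkov. Rate of convergence in a boundary problem. *Theory Probab. Appl.* 27 (1982), 148–149.

[5] A. Carter and D. Pollard. Tusnády's inequality revisited. *Ann. Statist.* 32 (2004), 2731–2741.

[6] K. L. Chung. Probabilistic approach in potential theory to the equilibrium problem. *Ann. Inst. Fourier* 23 (1973), 313–322.

[7] L. Dümbgen and J. A. Wellner. A new approach to tests and confidence bands for distribution functions. *Ann. Statist.* 51 (2023), 260–289; arXiv:1402.2918. The statistic $L_n^{g_\beta}$ is the one from the first version, as quoted in [12].

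[8] K. Ford. Sharp probability estimates for generalized Smirnov statistics. *Monatsh. Math.* 153 (2008), 205–216.

[9] S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. *J. Multivariate Anal.* 10 (1980), 467–498.

[10] J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32 (1975), 111–131.

[11] J. Li and D. Siegmund. Higher criticism: $p$-values and criticism. *Ann. Statist.* 43 (2015), 1323–1350.

[12] P. Liu and L. Ji. Extremes of locally stationary chi-square processes with trend. *Stochastic Process. Appl.* 127 (2017), 497–525.

[13] C. R. Loader. Boundary crossing probabilities for locally Poisson processes. *Ann. Appl. Probab.* 2 (1992), 199–228.

[14] S. V. Nagaev. On the speed of convergence in a boundary problem. I. *Teor. Veroyatnost. i Primenen.* 15 (1970), 179–199.

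[15] J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* 145 (1969), 51–73.

[16] A. M. Zubkov and A. A. Serov. A complete proof of universal inequalities for the distribution function of the binomial law. *Theory Probab. Appl.* 57 (2013), 539–544; arXiv:1207.3838.
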